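\documentclass[prd,aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{slashed}

\newcommand{\tr}{{\rm tr}}
\newcommand{\es}{\slashed{e}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{Collins Fragmentation at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the complete one-loop matching of the Collins function onto
twist-three collinear fragmentation functions. Previous work determined the
logarithmic terms and the diagonal finite term. We obtain the remaining finite
terms, which come from the quark-gluon and quark-antiquark channels, and find
that they do not depend on the direction of the gauge link. We also show that
the Lorentz invariance relation among the twist-three functions receives a
finite correction in the $\overline{\rm MS}$ scheme, and that the
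Sch\"afer-Teryaev sum rule survives the one-loop matching. As an application,
we give the Collins structure function of semi-inclusive deep inelastic
scattering in impact parameter space with all its terms of order $\alpha_s$.
\end{abstract}
\maketitle

{\bf 1. Introduction.}
Single transverse spin asymmetries are among our main sources of information
on the quark transversity distribution of the nucleon. In semi-inclusive deep
inelastic scattering (SIDIS) the transversity is multiplied by the Collins
function~\cite{Col93}, which correlates the transverse spin of a quark with the
transverse momentum of a hadron in its jet. The Collins function is
universal~\cite{Metz,MeiMet}, and enters the cross section through transverse
momentum dependent (TMD) factorization~\cite{TMD}. When the distance $b$
conjugate to the transverse momentum is small, it can be expanded in collinear
fragmentation functions. This expansion, or matching, connects the TMD and
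collinear approaches and provides the boundary condition for TMD evolution.

Yuan and Zhou~\cite{YZ} identified the relevant twist-three functions. They
calculated the Collins function at large transverse momentum and showed that
the two approaches agree for SIDIS in the intermediate region. In $b$ space,
the large transverse momentum tail fixes the logarithms of the one-loop
matching. These logarithms also follow from the twist-three evolution equation,
derived by Kang~\cite{Kang} and completed by Ma and Zhang~\cite{MZ} with a
quark-antiquark channel. Kanazawa and Koike~\cite{KK} had included that channel
in the SIDIS cross section at large transverse momentum. The twist-three
functions are further constrained by a Lorentz invariance relation~\cite{LIR}.
One-loop corrections are known for SIDIS observables integrated over the
transverse momentum, with~\cite{CMZ} or without~\cite{SS} a weight.

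The nonlogarithmic part of the matching requires more, because it depends on
the partonic amplitudes away from four dimensions. On the distribution side it
has been calculated for the Sivers, Boer-Mulders and worm-gear
functions~\cite{STV,RRSV}, and for the transversity it is known to three
loops~\cite{Zhu}. For the Collins function, to our knowledge, only the diagonal
term is available, namely the one involving the transverse momentum moment of
the Collins function itself~\cite{KPSY}. No small parameter justifies dropping
the three-parton terms. Indeed, by the Lorentz invariance relation the moment
is itself an integral of a three-parton function.

In this paper we calculate the missing terms. The result is
Eqs.~(\ref{main})--(\ref{RG}), which we derive in Sec.~2. In Sec.~3 we obtain
the Lorentz invariance relation to the same accuracy, and examine the sum rule.
Sec.~4 contains the application to SIDIS, and Sec.~5 our conclusions.

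{\bf 2. Collins Fragmentation at Small Transverse Distance and Twist-three
Fragmentation Functions.}
We work with $D=2-2\epsilon$ transverse dimensions, and use
$a^\pm=a^0\pm a^3$, $n\cdot a=a^+$ and $iD^\mu=i\partial^\mu-gA^\mu$.
Transverse indices are contracted with $\delta^{ij}$. We choose the gauge
$A^+=0$ and use the good component $\chi=\frac14\gamma^-\gamma^+\psi$ of the
quark field. The Hermitian matrices $\tau^i=-i\gamma^i$ satisfy
$\{\tau^i,\tau^j\}=2\delta^{ij}$ and
$\bar\psi\sigma^{i+}\psi=2\chi^\dagger\tau^i\chi$. In what follows
$\slashed a$ stands for $\tau^ia^i$.

The unpolarized hadron $h$ has momentum $P$, with $P_\perp=0$. We denote the
final state by $Y=hX$ and its total transverse momentum by $p$. Four
amplitudes will be needed,
\begin{align}
\phi&=\langle Y|\chi^\dagger(0)|0\rangle\ , &
\phi^i(u)&=\langle Y|\chi^\dagger(0)\,gA^i[u]|0\rangle\ ,\nonumber\\
\rho^i&=\langle Y|gA^i(0)|0\rangle\ , &
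\Omega(u)&=\langle Y|\chi[u]\,\chi^\dagger(0)|0\rangle\ .\label{amps}
\end{align}
Here $A^i=A^{ib}T^b$, and
$\varphi[u]=P_Y^+\int\frac{d\lambda}{2\pi}e^{-i\lambda uP_Y^+}\varphi(\lambda n)$
creates a parton with the fraction $u$ of $P_Y^+$, where $0<u<1$. Products of
amplitudes are averaged according to
\begin{equation}
\langle O\rangle_z=\frac{z^{1-2\epsilon}}{N_c}\sum_X
\delta\!\left(\frac{P^+}{z}-P_Y^+\right)\tr\,O\ ,\label{avg}
\end{equation}
where the trace is over color and spin, and the spin trace of the unit matrix
is one. The usual unpolarized fragmentation function is
$D_1(z)=\langle\phi^\dagger\phi\rangle_z$. The Collins function in $b$ space
is defined by
\begin{equation}
\langle e^{-ip\cdot b}\,\phi^\dagger\phi\,\tau^m\rangle_z=-ib^m\widetilde H(z,b)\ ,
\label{tmd}
\end{equation}
followed by the standard soft subtraction and renormalization~\cite{TMD,ESV},
which introduce the scales $\zeta$ and $\mu$. In the notation of
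Ref.~\cite{Bac}, the left-hand side is
$z^2\int d^2p\,e^{-ip\cdot b}p^mH_1^\perp/M_h$. The three naive-time-reversal-odd
twist-three functions are
\begin{align}
\langle p^i\,\phi^\dagger\phi\,\tau^m\rangle_z&=\delta^{im}\hat H(z)\ ,\nonumber\\
{\rm Re}\,\langle\phi^\dagger\phi^i(u)\,\tau^m\rangle_z&=\delta^{im}\cF(z,u)\ ,\nonumber\\
{\rm Re}\,\langle\rho^{i\dagger}\Omega(u)\,\tau^m\rangle_z&=\delta^{im}\cG(z,u)\ .
\label{tw3}
\end{align}
By rotational invariance and parity, $\tau^i$ is the only chiral-odd spin
structure in each of these correlators. They take a gauge invariant form when
$A^i$ is expressed through $F^{+i}=\partial^+A^i$ and the gauge links are
restored. In terms of the functions of Ref.~\cite{LIR},
$\hat H=M_hH_1^{\perp(1)}$ and
$u\cF=M_h\,{\rm Im}\hat H_{FU}(z,z/\bar u)$, with $\bar u=1-u$. We renormalize
them in the $\overline{\rm MS}$ scheme. The finite terms below refer to the
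continuation to $D$ dimensions in Eqs.~(\ref{avg}) and (\ref{tw3}), which
involves no $\gamma_5$.

We use two properties of these functions. First, the soft factor and the
ultraviolet counterterm of a TMD function do not depend on the quark
polarization~\cite{TMD}. Second, the three-parton functions vanish when a
parton becomes soft~\cite{MeiMet}, and at $u=0$ so does the derivative of
$u\cF$~\cite{LIR}. We take this to mean that $\cF/(u\bar u)$ and $\cG/u$ are
integrable in $u$, as the evolution equation of $\hat H$ already requires.
Quark masses are neglected in the hard amplitudes.

Our result is
\begin{equation}
\widetilde H(z,b;\mu,\zeta)=\hat H(z)+\frac{\alpha_s}{2\pi}\left\{S\,\hat H(z)
+\int_z^1\frac{d\xi}{\xi}\Big[(2\ln\xi-L)\,\cK+\cR\Big]\right\}\ ,\label{main}
\end{equation}
up to terms of order $\alpha_s^2$ and power corrections in $b$. Here
$L=\ln(\mu^2b^2e^{2\gamma_E}/4)$, all collinear functions are taken at the
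scale $\mu$, and
\begin{align}
S&=C_F\left(-\frac{L^2}{2}+L\ln\frac{\mu^2}{\zeta}-\frac{\pi^2}{12}\right)\ ,\label{S}\\
\cK&=\frac{2C_F}{(1-\xi)_+}\hat H(z/\xi)
+\int_0^1du\,\big[K_F\,\cF(z/\xi,u)+K_G\,\cG(z/\xi,u)\big]\ ,\\
\cR&=\int_0^1du\,\big[R_F\,\cF(z/\xi,u)+R_G\,\cG(z/\xi,u)\big]\ .
\end{align}
With $y=1-\xi$ and $v=1-\xi\bar u$, the kernels are
\begin{align}
K_F&=-2C_F\left(\xi+\frac{y}{\bar u}\right)
+C_A\left(\frac{y}{\bar u}+\frac2u-\frac{\xi^2}{v}\right)\ ,\qquad
K_G=\frac{y^2}{N_c\,uv}\ ,\label{K}\\
R_F&=2C_F\frac{u(1-\xi y)}{\xi\bar u}
-C_A\left(\frac{1-\xi y}{\xi\bar u}+\frac{y^2}{\xi u}-\frac{\xi y}{v}\right)\ ,\label{RF}\\
R_G&=-\frac{y}{N_c\,\xi u}\left(1+\frac{\xi^2}{v}\right)\ .\label{RG}
\end{align}
The new terms are $\cR$ and the three-parton part of $2\ln\xi\,\cK$.

To derive these formulas, we integrate out the partons with transverse momentum
$l\sim1/b$ and expand in the collinear fields, as was done for distributions
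in Refs.~\cite{STV,RRSV}. Like Ref.~\cite{MZ}, we keep only good components in
the matrix elements. At tree level, expanding the phase in Eq.~(\ref{tmd})
gives $\widetilde H=\hat H$. Virtual corrections depend on $b$ only through
this phase, and are scaleless. What remains is the emission of one unobserved
parton.

We set the plus momentum of the initial quark to one. The unobserved parton
has plus momentum $y$ and transverse momentum $l$, and the collinear state $Y$
has $\xi$ and $p$. If $\cA$ is the amplitude for this final state, the bare
correction is
\begin{equation}
-ib^m\widetilde H^{(1)}=\int_z^1\frac{d\xi\,\xi^{1-2\epsilon}}{4\pi y}
\int\frac{d^Dl}{(2\pi)^D}\,
\big\langle e^{-i(l+p)\cdot b}\cA^\dagger\cA\,\tau^m\big\rangle_{z/\xi}\ ,
\label{master}
\end{equation}
summed over the spin and color of the unobserved parton. The factor
$\xi^{1-2\epsilon}$ comes from Eq.~(\ref{avg}).

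At twist three we need either one power of $p$ or one additional collinear
field. Minus components of collinear momenta and fields enter one power later.
Diagrams in which two collinear lines merge into a propagating line are already
contained in $\phi$ and $\rho^i$. Finally, every vertex has an even number of
$\tau$ matrices, so the quark line carrying $\tau^m$ must pass through the
hadronic matrix element. This excludes purely gluonic functions and other
quark flavors, and leaves the three functions in Eq.~(\ref{tw3}).

We use the light-front Feynman rules~\cite{LF}, with the factors of $i$ in
vertices and propagators cancelled against each other. The propagator of
$\chi$ with momentum $k$ is $(k^--k_\perp^2/k^+)^{-1}$. A quark that goes from
$(x,k_\perp)$ to $(x',k'_\perp)$ by emitting a gluon field $J^\mu$ gives the
vertex
\begin{equation}
g\left[J^--\frac{\slashed k'\slashed J}{x'}-\frac{\slashed J\slashed k}{x}\right]\ .
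\label{vertex}
\end{equation}
Two successive emissions also have the contact term
$g^2\slashed J_2\slashed J_1/x$, where $x$ is the intermediate plus momentum.
Later emissions stand to the left. An unobserved gluon of polarization $j$ and
color $a$ has $J^r=\delta^{rj}T^a$ and $J^-=2l^jT^a/y$.

When there are two collinear partons, their transverse momenta can be set to
zero. The collinear quark then has plus momentum $x_1=\xi\bar u$, and the
collinear gluon or antiquark has $x_2=\xi u$, so that $v=x_2+y$. The propagator
of the initial quark is $y/(\xi l^2)$. We write $e=l/|l|$ and
$\phi^i=\phi^{ib}T^b$.

The amplitude with an unobserved gluon is
\begin{equation}
\cA_g=\frac g\xi\,\phi\,T^aV^j(\kappa)+\frac{gy}{\xi l^2}\int du\,\phi^{ib}(u)
\left\{T^bT^aN_1^{ij}+T^aT^bN_2^{ij}-[T^a,T^b]N_3^{ij}\right\}\ ,\label{Ag}
\end{equation}
where
\begin{equation}
V^j(\kappa)=\frac{2\kappa^j-y\tau^j\slashed\kappa}{\kappa^2}\ ,\qquad
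\kappa=l-\frac y\xi\,p\ .
\end{equation}
The first term is the vertex (\ref{vertex}) times the propagator
$y/(\xi\kappa^2)$. In the braces, $N_1^{ij}=\tau^i\tau^j/\xi$ is the contact
term in which the collinear gluon is emitted last. If it is emitted first, the
intermediate quark has plus momentum $w=1-x_2$ and propagator $yw/(x_1l^2)$.
Together with the corresponding contact term, this gives
\begin{align}
N_2^{ij}&=\frac{\tau^j\tau^i}{w}-\frac1{x_1}\big(2we^j-y\tau^j\es\big)
\left(\frac{\es\tau^i}{w}+\tau^i\es\right)\nonumber\\
&=\frac1{x_1}\left[\xi\tau^j\tau^i-4e^ie^j+2x_2e^j\tau^i\es+2ye^i\tau^j\es\right]\ .
\end{align}

The last term comes from the three-gluon vertex. A conserved current $j^\mu$
with momentum $q$ produces the field
\begin{equation}
J^\mu=-\frac{g}{q^2}\left(j^\mu-q^\mu\frac{j^+}{q^+}\right)\ .\label{J}
\end{equation}
In our case $q=l+p_2$, with $p_2$ the momentum of the collinear gluon, so that
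$q^+=v$ and $q^2=x_2l^2/y$. For polarization vectors $\eta_1$ (unobserved) and
$\eta_2$ (collinear), the current is
$[T^a,T^b]\{2(\eta_1\cdot p_2)\eta_2-2(\eta_2\cdot l)\eta_1
-(\eta_1\cdot\eta_2)(p_2-l)\}$, with Minkowski products. Thus
\begin{align}
J^-&=-2g[T^a,T^b]\left(\frac{2e^ie^j}{x_2}-\frac{\delta^{ij}}v\right)\ ,\nonumber\\
J^r&=-\frac{2g}{|l|}[T^a,T^b]
\left(e^j\delta^{ir}+\frac y{x_2}e^i\delta^{jr}-\frac yv\delta^{ij}e^r\right)\ ,
\end{align}
and the quark vertex $g(J^--\slashed J\slashed l)$ yields
\begin{equation}
N_3^{ij}=\frac{2e^i}{x_2}\big(2e^j-y\tau^j\es\big)
-\frac{2\xi}{v}\delta^{ij}-2e^j\tau^i\es\ .
\end{equation}

Next, let the unobserved parton be a quark with spinor $\chi_l$, normalized by
$\sum\chi_l\chi_l^\dagger=y$. The initial quark can turn into it by emitting a
collinear gluon. Alternatively, the initial quark becomes collinear by emitting
a virtual gluon, which splits into the unobserved quark and a collinear
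antiquark with spinor $\chi_2$. Apart from the color matrices, the current of
this pair is $j^+=2\chi_l^\dagger\chi_2$,
$j^r=\chi_l^\dagger\slashed l\tau^r\chi_2/y$, $j^-=0$. From
Eqs.~(\ref{vertex}) and (\ref{J}), the two contributions add up to
\begin{equation}
\cA_q=\chi_l^\dagger\left\{-\rho^i\,\frac{\es\tau^i+y\tau^i\es}{\xi|l|}
+\frac{g^2y}{\xi l^2}\int\frac{du}{x_2}\,
T^c\left[\frac{2\xi}{v}\Omega+\es\tau^r\,\Omega\,\tau^r\es\right]T^c\right\}\ .
\label{Aq}
\end{equation}

We now insert these amplitudes into Eq.~(\ref{master}). With the
$\overline{\rm MS}$ scale factor included in the measure, the transverse
integrals are
\begin{equation}
\int\frac{d^Dl}{(2\pi)^D}e^{-il\cdot b}
\left\{\frac1{l^2},\ \frac{l^m}{l^4},\ \frac{(l\cdot b)\,l^m}{l^4}\right\}
=\frac{I_\epsilon}{4\pi}\left\{1,\ -\frac{ib^m}2,\ \frac{1+2\epsilon}2b^m\right\}\ ,
\label{FT}
\end{equation}
where $I_\epsilon=\Gamma(-\epsilon)(\mu^2b^2e^{\gamma_E}/4)^\epsilon
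=-1/\epsilon-L+O(\epsilon)$.

In the square of the first term of $\cA_g$ we change the integration variable
to $\kappa$. The phase becomes $e^{-i\kappa\cdot b}e^{-ip\cdot b/\xi}$, and its
term linear in $p$ produces $-ib^i\hat H/\xi$. This multiplies $g^2C_F/\xi^2$
times
\begin{equation}
\tr\big[\tau^iV^j\tau^mV^{j\dagger}\big]=\frac1{\kappa^2}\left[4\xi\delta^{im}
+2\epsilon y^2\left(\frac{2\kappa^i\kappa^m}{\kappa^2}-\delta^{im}\right)\right]\ .
\end{equation}

The interference terms of $\cA_g$ and $\cA_q$ contribute
\begin{equation}
\langle\cA^\dagger\cA\,\tau^m\rangle
=\frac{2g^2y}{\xi^2}\,\frac{l^m}{l^4}\int du\,\big[t_F\cF+t_G\cG\big]\ .
\end{equation}
The traces $t_F$ and $t_G$ are real, which is why only the real parts in
Eq.~(\ref{tw3}) appear. For the gluon, the color algebra gives
\begin{equation}
t_F=C_Ft_1+\left(C_F-\frac{C_A}2\right)t_2+\frac{C_A}2t_3\ ,\qquad
t_k=\tr\big[\tau^iN_k^{ij}(2e^j\es-y\tau^j)\big]\ .
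\end{equation}
Using $\tau^i\tau^j\tau^i=(2-D)\tau^j$ and $\es\tau^j\es=2e^j\es-\tau^j$, we
have $\tau^iN_1^{ij}=D\tau^j/\xi$ and
\begin{align}
\tau^iN_2^{ij}&=\frac{(2-D)\xi-2y}{x_1}\,\tau^j+\frac{2Dx_2-4\xi}{x_1}\,e^j\es\ ,\nonumber\\
\tau^iN_3^{ij}&=\left(\frac{2y}{x_2}-\frac{2\xi}v\right)\tau^j
+\left(\frac{4\xi}{x_2}-2D\right)e^j\es\ .
\end{align}
Under the trace, $\tau^j$ gives $2-Dy=2(\xi+\epsilon y)$ and $e^j\es$ gives
$1+\xi$. Therefore
\begin{align}
t_1&=\frac4\xi(1-\epsilon)(\xi+\epsilon y)\ ,\nonumber\\
t_2&=\frac4{x_1}\Big[(\epsilon\xi-y)(\xi+\epsilon y)-(x_1+\epsilon x_2)(1+\xi)\Big]\ ,\nonumber\\
t_3&=4\left(\frac y{x_2}-\frac\xi v\right)(\xi+\epsilon y)
+4\left(\frac\xi{x_2}-1+\epsilon\right)(1+\xi)\ .\label{t123}
\end{align}
For the quark, $T^cT^bT^c=-T^b/(2N_c)$ and $\Omega\to\tau^i$ lead to
\begin{align}
t_G&=\frac{y}{2N_cx_2}\,\tr\left\{\left[\frac{2\xi}v\tau^i+(2-D)\es\tau^i\es\right]
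\es\,\big(\tau^i\es+y\es\tau^i\big)\right\}\nonumber\\
&=\frac{2y}{N_cx_2}\left[\frac{\xi(y+\epsilon\xi)}v+\epsilon(1-\epsilon\xi)\right]\ .
\label{tG}
\end{align}
Collecting all the terms, we obtain, exactly in $\epsilon$,
\begin{equation}
\widetilde H^{(1)}=\frac{\alpha_s}{2\pi}I_\epsilon\int_z^1\frac{d\xi}{\xi^{1+2\epsilon}}
\left\{2C_F\left(\frac1y+\frac{\epsilon^2y}\xi\right)\hat H
+\frac12\int_0^1du\,\big[t_F\cF+t_G\cG\big]\right\}\ ,\label{bare}
\end{equation}
with the collinear functions evaluated at $z/\xi$.

Since $v\ge u$ and $v\ge y$, the three-parton terms are integrable at $y=0$.
The only rapidity divergence is the term $2C_F/y$. The same calculation for the
unpolarized function replaces the braces by $C_F[2\xi/y+(1-\epsilon)y]D_1$,
which has the same divergence. The rapidity regulator, the soft factor and the
ultraviolet counterterm therefore act identically in the two cases. They turn
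$1/y$ into $1/(1-\xi)_+$ and add a common multiple of $\delta(1-\xi)$. We read
this multiple off the known one-loop quark coefficient of $z^2D_1$~\cite{ESV},
\begin{equation}
\frac{\alpha_s}{2\pi}\left[(2\ln\xi-L)\,C_F\frac{1+\xi^2}{(1-\xi)_+}
+C_F(1-\xi)+S\,\delta(1-\xi)\right]\ .
\end{equation}
Before the collinear subtraction it equals
$(\alpha_s/2\pi)[S-3C_F/(2\epsilon)]$. The remaining pole is then cancelled by
the tree-level term
$\hat H_{\rm bare}=\hat H+\frac1{2\epsilon}\mu\,d\hat H/d\mu$, with
\begin{equation}
\mu\frac{d\hat H}{d\mu}=\frac{\alpha_s}\pi
\left[\frac32C_F\hat H+\int_z^1\frac{d\xi}\xi\,\cK\right]\ .\label{evol}
\end{equation}
Finally, $I_\epsilon\xi^{-2\epsilon}=-1/\epsilon-L+2\ln\xi+O(\epsilon)$, and
Eqs.~(\ref{t123}) and (\ref{tG}) expand as
\begin{equation}
\tfrac12\,t_{F,G}=K_{F,G}-\epsilon R_{F,G}+O(\epsilon^2)\ ,
\end{equation}
with the kernels (\ref{K})--(\ref{RG}). This establishes Eq.~(\ref{main}).

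The calculation can be checked in three ways. The first two hold for all
$\epsilon$, and so they test the new terms.

(i) In an Abelian theory, a collinear gluon with $x_2\to0$ is a constant field.
Its effect must be the replacement $p\to p-gA$ in $V^j(\kappa)$. Of the factor
$1/\xi=1+y/\xi$ that multiplies $p$ in the shifted phase, the part $y/\xi$
comes from $V^j$. Hence $t_F/2$ must reduce to $-y$ times the coefficient of
$\hat H$ in Eq.~(\ref{bare}). Indeed,
$t_1+t_2=-4(1+\epsilon^2y^2/\xi)$ at $x_2=0$.

(ii) The soft-quark pole of $t_F$ and the soft-antiquark pole of $t_G$ arise
from two cuts of one diagram, with the same ordering of the quark fields. Their
residues must be equal, and we find
\begin{equation}
x_1t_F\big|_{x_1=0}=x_2t_G\big|_{x_2=0}
=\frac2{N_c}\left[(1-\epsilon^2)\xi y+\epsilon(1-\xi y)\right]\ .\label{cut}
\end{equation}

(iii) Eq.~(\ref{evol}) coincides with the evolution of $\hat e_\partial$ in
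Eq.~(14) of Ref.~\cite{MZ}, for $\hat e_\partial=\hat H$,
${\rm Im}\hat E_F=-2u\cF$ and ${\rm Im}\hat E_G=-\cG/C_F$. The last sign
corresponds to the ordering $\psi\bar\psi$ of the quark fields in $\hat E_G$.
The ordering printed in Ref.~\cite{MZ} would give the opposite sign. For our
definition of $\cG$, the sign of $K_G$ is confirmed by Eq.~(\ref{cut}).

The universality found in Ref.~\cite{YZ} extends to the finite terms. In the
gauge $A^+=0$, the direction of the gauge link enters only through the
prescription for poles in plus momenta. All the denominators $x_1$, $x_2$, $v$
and $y$ are positive inside the integration region. The singularities in the
first three are integrable, and the one at $y=0$ is shared with the unpolarized
function. Thus Eq.~(\ref{main}) holds for gauge links in either direction.

{\bf 3. Lorentz Invariance Relation and Sum Rule.}
At lowest order $\hat H$ can be eliminated in favor of $\cF$~\cite{LIR}. To do
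so in Eq.~(\ref{main}), we need the relation between the renormalized functions
to order $\alpha_s$. We first derive it for the bare functions in $D$
dimensions.

Let ${\cal L}={\rm P}\exp[-ig\int_0^\infty d\lambda\,n\cdot A(\lambda n)]$ be
the gauge link. By covariance,
\begin{align}
\Sigma^{\mu\nu}&\equiv\frac{z^{D-1}}{4N_c}\sum_X
\delta\!\left(\frac{n\cdot P}z-n\cdot P_Y\right)
{\rm Tr}\big[\sigma^{\mu\nu}\langle0|{\cal L}\psi(0)|Y\rangle
\langle Y|\bar\psi(0){\cal L}^\dagger|0\rangle\big]\nonumber\\
&=s(z)\,\frac{P^\mu n^\nu-n^\mu P^\nu}{(n\cdot P)^2}
\end{align}
for some scalar function $s$. A small transverse tilt $n\to n+\omega$ therefore
gives $\delta\Sigma^{m+}=\frac12\omega^m\Sigma^{-+}$. We evaluate both sides
with $k^+=P^+/z$. The equation of motion for the bad component,
$i\partial^+\gamma^0\psi_-=\gamma^i\,iD^i\chi$, gives
\begin{equation}
\frac12\Sigma^{-+}=\frac D{k^+}\left[\hat H-\int du\,\cF\right]\ .
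\end{equation}
On the other side, the tilt acts on the delta function as
$\omega^ip^i\partial/\partial k^+$. Through the gauge link it also changes
$\phi$ by $\omega^i\int du\,\phi^i(u)/(uk^+)$. Hence
\begin{equation}
\delta\Sigma^{m+}=\frac{\omega^m}{k^+}
\left[(D-1)\hat H-z\frac{d\hat H}{dz}+2\int\frac{du}u\cF\right]\ .
\end{equation}
Introducing
\begin{equation}
\Delta=\frac d{dz}(z\hat H)-2\int_0^1du\left(1+\frac1u\right)\cF\ ,\qquad
{\cal M}=\int_0^1du\,\cF\ ,
\end{equation}
we conclude that
\begin{equation}
\Delta_{\rm bare}=-2\epsilon{\cal M}_{\rm bare}\ .\label{lirbare}
\end{equation}
At $\epsilon=0$ this is the relation of Ref.~\cite{LIR}.

The right-hand side cannot be dropped, since it multiplies ultraviolet poles.
At one loop, any linear combination $O$ of the twist-three functions with
$\epsilon$-independent coefficients obeys
$O_{\rm bare}=O+\dot O/(2\epsilon)$. Here $\dot O$ is $\mu\,dO/d\mu$ as given
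by the four-dimensional evolution equations. The pole of Eq.~(\ref{lirbare})
shows that $\dot\Delta$ vanishes whenever $\Delta$ does.

Let $P_H=C_F[2/(1-\xi)_++\frac32\delta(1-\xi)]$ be the diagonal kernel in
Eq.~(\ref{evol}), and let $\otimes$ be the convolution $\int d\xi/\xi$. The
three-parton functions do not mix with $\hat H$~\cite{MZ}, and the operation
$1+z\,d/dz$ commutes with the convolution. It follows that
$\dot\Delta-(\alpha_s/\pi)P_H\otimes\Delta$ contains three-parton functions
only. These form the independent twist-three basis~\cite{LIR}, and the
condition $\Delta=0$ merely determines $\hat H$. Consequently
$\dot\Delta=(\alpha_s/\pi)P_H\otimes\Delta$ identically, and
Eq.~(\ref{lirbare}) becomes
\begin{equation}
\Delta+\frac{\alpha_s}{2\pi\epsilon}P_H\otimes\Delta
=-2\epsilon{\cal M}-\dot{\cal M}\ .
\end{equation}
Solving to first order in $\alpha_s$ and then taking $\epsilon\to0$, we find
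\begin{equation}
\frac d{dz}(z\hat H)=2\int_0^1du\left(1+\frac1u\right)\cF
-\mu\frac{d{\cal M}}{d\mu}+\frac{\alpha_s}\pi P_H\otimes{\cal M}
+O(\alpha_s^2)\ .\label{lir}
\end{equation}
The derivative on the right is known explicitly. In the notation of
Ref.~\cite{MZ}, ${\cal M}=\hat e_\partial-\hat e_I/(2z)$, and the evolution of
both terms is given in Eq.~(14) there. The correction in Eq.~(\ref{lir}) does
not vanish. For example, $\dot{\cal M}$ contains $\cG$ with the kernel
$(\alpha_s/\pi)\,y(y-\xi)/(2N_cuv)$, whereas $P_H\otimes{\cal M}$ does not
contain $\cG$. With the boundary condition $\hat H(1)=0$,
Eqs.~(\ref{main}) and (\ref{lir}) express the Collins function at
next-to-leading order through three-parton functions alone.

We turn to the Sch\"afer-Teryaev sum rule
$\sum_h\int dz\,z\hat H=0$~\cite{ST,MMP}. It makes the diagonal contribution to
the energy weighted Collins function vanish, as has been noted in studies of
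energy correlators~\cite{KLSZ}. The three-parton terms vanish as well, under
the assumptions usually made for such sum rules: the hadronic states are
complete, the $z$ integrals converge, and the direction of the gauge link is
immaterial.

To see this, we apply the method of Ref.~\cite{MMP} to the last two
correlators in Eq.~(\ref{tw3}). A transverse boost leaves $\chi(\lambda n)$,
$A^i(\lambda n)$ and $u$ unchanged, and converts the sum over $p$ into an
integral over the hadron's transverse momentum. The operation
$\sum_h\int dz\,z$ then inserts the total plus momentum operator divided by
$k^+$, which equals one. We are left with the Fourier transform of a vacuum
expectation value of $\chi$, $\chi^\dagger$ and $A^i$, contracted with
$\tau^i$. Under the antiunitary transformation $PT$ the vacuum is invariant,
$A^i$ is even and $\chi^\dagger\tau^i\chi$ is odd. The reflection of the
coordinates compensates the conjugation of the Fourier phases. The transform is
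thus purely imaginary, and
\begin{equation}
\sum_h\int_0^1dz\,z\,\cF(z,u)=\sum_h\int_0^1dz\,z\,\cG(z,u)=0
\qquad\mbox{for every }u\ .\label{sum3}
\end{equation}
The $u$ integral of the first relation is the sum rule for the
quark-gluon function in Ref.~\cite{AS}. Now Eq.~(\ref{main}) is a convolution in $z$
at fixed $u$, and its kernels grow at most as $1/\xi$. Their moments with
weight $\xi$ therefore exist, and multiply quantities that vanish. We obtain
\begin{equation}
\sum_h\int_0^1dz\,z\,\widetilde H(z,b;\mu,\zeta)=0
\end{equation}
through order $\alpha_s$, at leading power in $b$.

{\bf 4. Collins Asymmetry in Semi-inclusive DIS.}
Consider $ep^\uparrow\to e'hX$ with the usual variables $x_B$, $z_h$ and $Q$,
and let $q_T=P_{h\perp}/z_h$. For $q_T\ll Q$, TMD factorization~\cite{TMD}
gives the Collins structure function, normalized as in Ref.~\cite{Bac}, as
\begin{equation}
F_{UT}^{\sin(\phi_h+\phi_s)}=\frac{x_B}{z_h^2}\sum_qe_q^2
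\int_0^\infty\frac{db\,b^2}{2\pi}J_1(q_Tb)\,W_q(b)\ ,\qquad
W_q={\cal H}\,\tilde h_1(x_B,b)\,\widetilde H(z_h,b)\ .\label{FUT}
\end{equation}
We choose $\mu^2=\zeta=Q^2$. The hard factor is then
${\cal H}=1+(\alpha_s/2\pi)C_F(\pi^2/6-8)$. The one-loop matching of the
transversity is~\cite{h1}
\begin{equation}
\tilde h_1=h_1+\frac{\alpha_s}{2\pi}\big[S\,h_1-L\,P_T\otimes h_1\big]\ ,\qquad
P_T(x)=\frac{2C_Fx}{(1-x)_+}\ .
\end{equation}
Combining these with Eq.~(\ref{main}), we find at small $b$
\begin{align}
W_q={}&h_1(x_B)\hat H(z_h)\left[1-\frac{\alpha_s}{2\pi}C_F(L^2+8)\right]
-\frac{\alpha_s}{2\pi}L\,\hat H(z_h)\,P_T\otimes h_1(x_B)\nonumber\\
&+\frac{\alpha_s}{2\pi}h_1(x_B)\int_{z_h}^1\frac{d\xi}\xi
\Big[(2\ln\xi-L)\,\cK+\cR\Big]\ .\label{W}
\end{align}

In the region $\Lambda_{\rm QCD}\ll q_T\ll Q$, the transform in
Eq.~(\ref{FUT}) sends $L$ to $-2/(\pi q_T^3)$ and $L^2$ to
$-4[1+\ln(Q^2/q_T^2)]/(\pi q_T^3)$. Therefore
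\begin{align}
F_{UT}^{\sin(\phi_h+\phi_s)}=\frac{x_B}{z_h^2}\frac{\alpha_s}{\pi^2q_T^3}
\sum_qe_q^2\bigg\{&h_1\int_{z_h}^1\frac{d\xi}\xi\,\cK+\hat H\,P_T\otimes h_1\nonumber\\
&+2C_F\left(1+\ln\frac{Q^2}{q_T^2}\right)h_1\hat H\bigg\}\ .\label{tail}
\end{align}
Up to a common normalization, the functions $\hat H(z)$ and $\hat H_F(z,z_1)$
of Ref.~\cite{YZ} correspond to our $z\hat H$ and $z_1u\cF$, with
$z_1=z/\bar u$. After the derivative term of that paper is integrated by parts,
its SIDIS result is Eq.~(\ref{tail}) without the $\cG$ contribution.

The terms $2\ln\xi\,\cK+\cR$ are independent of $b$ at fixed order. They are
thus concentrated at $q_T=0$, and cannot be recovered from Eq.~(\ref{tail}).
After resummation they contribute throughout the TMD region, since
Eq.~(\ref{main}) at $L=0$ is the starting value of the evolution. The same
starting value applies to the Collins asymmetry of back-to-back hadrons in
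$e^+e^-$ annihilation.

{\bf 5. Conclusion.}
We have derived the matching of the Collins function onto twist-three
fragmentation functions at next-to-leading order, with all channels and the
full color dependence. Its finite terms are universal, and complete the Collins
structure function in SIDIS at this order. We have also obtained the one-loop
correction to the Lorentz invariance relation, which is needed whenever that
relation is used together with $\overline{\rm MS}$ coefficients. Under the
usual assumptions, the Sch\"afer-Teryaev sum rule is preserved by the matching.
The numerical size of the new terms depends on the three-parton functions,
which are still poorly known, and we have not estimated it. Natural next steps
are a global analysis that includes them, and the corresponding calculation for
the polarizing fragmentation function, where gluonic correlators also enter.

\end{document}
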